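\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
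\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}

\title{Cubic fivefolds as deformations of Veronese double cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kuznetsov component of a smooth cubic $5$-fold is deformation equivalent to that of a Veronese double cone, the del Pezzo $3$-fold of degree $1$. The latter category has exactly one direction of deformation that does not come from the $3$-fold, and cubic $5$-folds provide it. The intermediate Jacobians of Veronese double cones form a divisor in the closure of the locus of intermediate Jacobians of cubic $5$-folds, and planes on the cubics specialise to lines on the $3$-fold. More generally, for every $n\geq 4$, the Kuznetsov component of a cubic $n$-fold specialises in a smooth and proper family to that of a weighted sextic of dimension $n-2$.
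\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fano manifolds that have little in common as varieties can share their intermediate Jacobian $J$. They can also share their Kuznetsov component $\Ku$, the part of the derived category orthogonal to a natural exceptional collection. Kuznetsov's Fano threefold conjecture (\cite{Kuz09}) predicted such a relation between del Pezzo $3$-folds of degree $d$ and prime Fano $3$-folds of genus $2d+2$. The predicted equivalences exist for $d\geq3$ but not for $d=2$ (\cite{Zha20,BP23}). Kuznetsov and Shinder showed in \cite{KS25} that the right relation is deformation equivalence.

\begin{theorem}[Kuznetsov--Shinder]
Let $Y$ be a smooth del Pezzo $3$-fold of degree $2\leq d\leq5$. There is a smooth and proper family of categories over a pointed curve whose special fibre is $\Ku(Y)$ and whose other fibres are Kuznetsov components of smooth prime Fano $3$-folds of genus $2d+2$. The intermediate Jacobians form a family of principally polarised abelian varieties.
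\end{theorem}

This leaves the smooth del Pezzo $3$-folds of degree $1$ without a partner. They are the Veronese double cones, that is, the smooth sextics $Y\subset\PP(1,1,1,2,3)$. Their intermediate Jacobians have dimension $21$, which occurs for no prime Fano $3$-fold, and in degree $1$ the results of \cite{KS25} concern nodal $Y$. Yet $Y$ has $34$ moduli, while the space $\HH^2(\Ku(Y))$ of first-order deformations of $\Ku(Y)$ has dimension $35$.

Cubic $5$-folds have $35$ moduli and $21$-dimensional intermediate Jacobians, which have been studied through the surface of planes in \cite{Col86,IM08,Mbo23}. We show that they are the missing partner.

The construction works for cubics of any dimension $n=m+4\geq4$. Let $A=(a_{ij})$ be the generic symmetric $3\times3$ matrix, let $y=(y_1,\dots,y_m)$, and let $g(A,y)$ be a cubic form. For a column vector $x=(x_1,x_2,x_3)^T$, put $G(x,y)=g(xx^T,y)$. We consider
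\begin{equation}\label{eq_def}
X_t=\{\det A+t^2g=0\}\subset\PP^{n+1},\qquad
Y=\{z^2=G(x,y)\}\subset\PP(1,1,1,2^m,3).
\end{equation}
We regard $Y$ as a stack and always assume that it is smooth, which means that the origin is the only critical point of $G$. After completing the square, every smooth sextic in this weighted projective space has the form \eqref{eq_def}. For $n=4$, $Y$ is a K3 surface of degree $2$, and for $n=5$ it is a Veronese double cone. The Kuznetsov components are
$$
\Ku(X_t)=\langle\cO,\dots,\cO(n-2)\rangle^\perp,\qquad
\Ku(Y)=\langle\cO,\dots,\cO(2m-1)\rangle^\perp,
$$
with their natural dg enhancements. After some preparation in Section~\ref{sec_det}, we prove the main result in Section~\ref{sec_family}.

\begin{theorem}\label{thm_family}
Let $n\geq4$. There are a Zariski open neighbourhood $U$ of $0\in\A^1$ and a dg category $\cA$, smooth and proper over $U$, such that $X_t$ is smooth for $t\in U\setminus\{0\}$ and
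$$
\cA_0\simeq\Ku(Y),\qquad \cA_t\simeq\Ku(X_t)\quad\text{for }t\in U\setminus\{0\}.
$$
\end{theorem}

The family depends algebraically on $g$. It therefore has a Kodaira--Spencer map, defined on the tangent space at $(g,0)$ to the space of pairs $(g,t)$. This map is the subject of Section~\ref{sec_ks}.

\begin{theorem}\label{thm_ks}
Let $n\geq5$. Then $\HH^2(\Ku(Y))$ has dimension $\binom{n+2}{3}$, and the Kodaira--Spencer map is surjective. The variations of the equation of $Y$ span a hyperplane, and the class of $\partial/\partial t$ lies outside it.
\end{theorem}

In the last section, we take $n=5$ and turn to the classical invariants.

\begin{theorem}\label{thm_jac}
Let $Y$ be any smooth Veronese double cone. The intermediate Jacobians $J(X_t)$ extend over $t=0$ as a holomorphic family of principally polarised abelian varieties, with special fibre $J(Y)$. As $Y$ varies, the $J(Y)$ form a $34$-dimensional locus in the closure of the $35$-dimensional locus of intermediate Jacobians of cubic $5$-folds.
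\end{theorem}

We also show there that planes in $X_t$ specialise to lines in $Y$ (Proposition~\ref{prop_planes}).

\begin{remark}
The models for the pencil \eqref{eq_def} are Collino's degeneration to the chordal cubic $3$-fold (\cite{Col82}) and Hassett's degeneration to the determinantal cubic $4$-fold (\cite{Has00}). The secant cubics of the other Severi varieties are treated in \cite{LZ22}, and limit Hodge structures of cubic $5$-folds are asked for in \cite{Shi14}. For $n=4$, Theorem~\ref{thm_family} lifts Hassett's computation of the limit Hodge structure to K3 categories. It does for the divisor of discriminant $2$ what \cite{Kuz22} does for the divisor of discriminant $6$.

The method differs from that of \cite{Kuz22,KS25}, where the special fibre has a node. The cubic $X_0$ has non-isolated singularities, and we construct $\cA$ from matrix factorisations, without resolving them.
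\end{remark}

\begin{remark}
For $n=5$, let $\PP'$ be a projective resolution of $\PP(1,1,1,2,3)$ that is an isomorphism near $Y$. The blow-up of $\PP'\times\PP^1$ along $Y\times\{0\}$ is a smooth rational $5$-fold having $\Ku(Y)$ as a semiorthogonal component. By Theorem~\ref{thm_family}, no invariant that is constant in smooth and proper families can distinguish the Kuznetsov component of a cubic $5$-fold from this component of a rational $5$-fold. Our results do not decide the rationality or stable rationality of any smooth cubic.
\end{remark}

\section{The symmetric determinant}\label{sec_det}

We work over $\C$. Put $P=\C[a_{ij},y]$ and $R=\C[x,y]$. We give weight $1$ to the $x_i$, weight $2$ to the $a_{ij}$ and the $y_l$, weight $3$ to $z$ and weight $0$ to $t$. The weight of a homogeneous element $r$ is denoted by $|r|$. Let $B=\adj A$. The homomorphism $P\to R$, $A\mapsto xx^T$, has image the subring $R^{\rm ev}$ of even weight. Its kernel $I$ is generated by the entries of $B$.

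\begin{lemma}\label{lem_smooth_pencil}
The cubic $X_t$ is smooth for all but finitely many $t$.
\end{lemma}

\begin{proof}
Otherwise every $X_t$ is singular. Choose non-zero $t_k\to0$ and singular points $p_k\in X_{t_k}$ converging to a point $p$. Then $p$ is a critical point of $\det A$, so $p=[xx^T:y]$ with $(x,y)\neq0$.

The vector fields $\partial/\partial y_l$ and those of the action $A\mapsto hAh^T$ of $\mathrm{SL}_3$ annihilate $\det A$. The derivatives of $g$ along them therefore vanish at each $p_k$, hence at $p$. This gives $\partial G/\partial y_l=0$ at $(x,y)$. It also gives $\partial G/\partial x_i=0$ if $x\neq0$, since the $\mathrm{SL}_3$-orbit of $x$ is open. If $x=0$, the same vanishing holds because $G$ is even in $x$. This contradicts the smoothness of $Y$.
\end{proof}

Let $Q$ be one of the rings $P$ and $R[z]$, with irrelevant ideal $\fm$, and let $W\in Q$ have weight $6$. A \emph{factorisation} of $W$ is a finitely generated graded free $Q$-module $M$, with an additional $\Z/2$-grading called parity and an odd endomorphism $d$ of weight $3$ such that $d^2=W$. Factorisations form a dg category $\MF(Q,W)$. Its morphisms of degree $i$ are the $Q$-linear maps of weight $3i$ and parity $i$, with differential
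$$
D\phi=d\phi-(-1)^i\phi d .
$$
We write $M(k)$ for the twist of the weight grading, so that $M(6)\simeq M[2]$. When $Q=P$, we require the parity to be the weight modulo $2$, and we only use even twists. This gives the usual category of graded factorisations of a cubic form.

We recall the following results. The first is due to Orlov (\cite{Orl09}; see \cite[Theorem 6.13]{BFK14} for the dg version). The second is \cite[Proposition A.2]{KMV11}; see also \cite{Dyc11}. The third is \cite[Theorem 5.39]{BFK14}, which has been applied to Veronese double cones in \cite{LRZ24}.

\begin{theorem}\label{thm_recall}
Assume that the origin is the only critical point of $W$.
\begin{enumerate}
\item The dg category $\MF(Q,W)$ enhances the graded singularity category of $Q/(W)$ and is equivalent to the Kuznetsov component of $\{W=0\}$. In particular, it is smooth, proper and idempotent complete.
\item It is generated, under shifts, cones and direct summands, by the twists of the residue field $Q/\fm$.
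\item Let $Q=R[z]$. For $\gamma\in\mu_6$, let $I_\gamma$ be the set of variables not fixed by $\gamma$, and let $W_\gamma$ be the restriction of $W$ to the fixed subspace. Then
$$
\HH^i(\MF(Q,W))\simeq
\bigoplus_{\gamma:\ \#I_\gamma\equiv i\ (2)}
\Jac(W_\gamma)_{3i-\sum_{v\in I_\gamma}(3-|v|)},
$$
where $\Jac$ denotes the Jacobian ring. The summand of $\gamma=1$ acts on factorisations by multiplication.
\end{enumerate}
\end{theorem}

We will use two consequences.

\begin{lemma}\label{lem_gen}
Under the same assumption, let $M\neq0$ be a factorisation with $d(M)\subset\fm M$. Then the twists of $M$ generate $\MF(Q,W)$.
\end{lemma}

\begin{proof}
The tensor product of $M$ with the Koszul complex of the variables is an iterated cone of twists of $M$. In the singularity category it is isomorphic to $M/\fm M$. The latter has zero differential, so it is a non-zero direct sum of shifts and twists of $Q/\fm$.
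\end{proof}

\begin{lemma}\label{lem_hh}
We have $\HH^0(\Ku(Y))=\C$. If $m\geq1$, then $\HH^2(\Ku(Y))\simeq\Jac(G)_6\oplus\C$, and this space has dimension $\binom{m+6}{3}$.
\end{lemma}

\begin{proof}
Every $\gamma\neq1$ moves $x_1,x_2,x_3$. Its contribution to $\HH^i$ thus lies in weight $3i-6-\#\{l:y_l\in I_\gamma\}$, which is negative for $i=0$. For $i=2$ and $m\geq1$, it is non-negative only for $\gamma=-1$. In that case $I_\gamma=\{x_1,x_2,x_3,z\}$, and the contribution is $\C$.

The Hilbert series of $\Jac(G)$ is $(1+s+\dots+s^4)^3(1+s^2)^m$. Hence
$$
\dim\Jac(G)_6=19+15m+6\tbinom m2+\tbinom m3=\tbinom{m+6}3-1.\qedhere
$$
\end{proof}

The determinant has the factorisation
$$
E=P^3\oplus P(1)^3,\qquad d_E=\begin{pmatrix}0&A\\B&0\end{pmatrix}.
$$
Let $\cR=\End_P(E)$ be the algebra of its endomorphisms of all weights, with differential $D\phi=d_E\phi-(-1)^{|\phi|}\phi d_E$. For a vector $v$, let $[v]$ be the skew-symmetric matrix of $u\mapsto v\times u$. For a vector $v$ and a $3\times3$ matrix $M$, put
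$$
\xi_v=\begin{pmatrix}0&[v]\\-[Av]&0\end{pmatrix},\qquad
\eta(M)=\begin{pmatrix}0&0\\M&0\end{pmatrix}.
$$
For constant $v$ and $M$, these have weights $1$ and $-1$. We write $\xi_i=\xi_{e_i}$, where $(e_i)$ is the standard basis of $\C^3$.

The next proposition explains the appearance of the coordinates $x_i$. For the generic non-symmetric determinant, extensions are described by alternating matrices in a similar way in \cite{BL07}.

\begin{proposition}\label{prop_ext}
The $\xi_v$ are closed, and
\begin{equation}\label{eq_product}
\xi_u\xi_v=u^TAv-D\eta(vu^T).
\end{equation}
Sending $x_i$ to the class of $\xi_i$ defines an isomorphism of graded $P$-algebras $R\simeq H(\cR)$.
\end{proposition}

\begin{proof}
(1) The identity $Av\times Au=B(v\times u)$ says that $[Av]A=B[v]$. Together with its transpose, it gives $D\xi_v=0$. Next, $[u][v]=vu^T-u^Tv$, where scalars are identified with scalar matrices. Hence
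$$
\xi_u\xi_v=u^TAv-\diag(Avu^T,vu^TA).
$$
Since $D\eta(M)=\diag(AM,MA)$, this is \eqref{eq_product}. In cohomology, the $\xi_i$ therefore commute and satisfy $\xi_i\xi_j=a_{ij}$. We obtain a homomorphism of $P$-algebras $R\to H(\cR)$.

(2) The ring $\bar P=P/(\det A)$ is a normal domain, since it is a hypersurface whose singular locus has codimension $2$. The $\bar P$-module $\coker A$ is maximal Cohen--Macaulay of rank $1$, so its endomorphism ring is $\bar P$. Its stable endomorphism ring, which is $H^{\rm ev}(\cR)$, is thus a quotient of $P$.

Differentiating $d_E^2=\det A$ shows that the partial derivatives of $\det A$ are coboundaries, and they generate $I$. Conversely, at a point where $A$ has rank at most $1$, we have $B=0$, and the fibre of $E$ is a complex with non-zero cohomology. A scalar that is a coboundary must vanish at all these points, so it lies in $I$. Therefore $H^{\rm ev}(\cR)=P/I=R^{\rm ev}$.

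(3) An odd cocycle $\left(\begin{smallmatrix}0&\phi\\ \psi&0\end{smallmatrix}\right)$ satisfies $A\psi+\phi B=0$. It is thus determined by $\phi$, and $B\phi B\equiv0$ modulo $\det A$. Over $\bar P$ the matrix $B$ has rank $1$, so $B\phi B\equiv\tr(B\phi)B$. It follows that $\det A$ divides $\tr(B\phi)$.

The odd coboundaries are those with $\phi=Aq-pA$ for matrices $p,q$. After subtracting a multiple of $A$ from $\phi$, we may therefore assume that $\tr(B\phi)=0$. The symmetric part of $\phi$ is then a syzygy of the six quadrics defining the Veronese surface. These syzygies are the matrices $Aq+q^TA$ with $\tr q=0$ (\cite{Joz78}), and they are coboundaries. So we may assume that $\phi$ is skew-symmetric, in which case the cocycle is $\xi_v$ for some $v\in P^3$.

Thus $R\to H(\cR)$ is surjective. It is injective in even weights by (2). Multiplying by $x_1$ shows that it is also injective in odd weights.
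\end{proof}

\section{The family of Kuznetsov components}\label{sec_family}

By a \emph{weighted dg algebra} we mean a $\Z$-graded algebra $\cD$ with a differential of weight $3$. The signs in the Leibniz rule and in tensor products are computed from the weights modulo $2$. We attach to $\cD$ an ordinary dg algebra $\cD^\natural$, whose elements of degree $i$ are the matrices
$$
(r_{ab})_{0\leq a,b\leq2},\qquad r_{ab}\in\cD_{3i+2a-2b}.
$$
For a factorisation $M$ over $P$, the dg algebra $\End_P(M)^\natural$ is the endomorphism algebra of $M\oplus M(2)\oplus M(4)$.

Weighted dg modules over $\cD$ are the same as dg modules over $\cD^\natural$. Indeed, a weighted left module $N$ corresponds to the module whose elements of degree $i$ are the columns with $a$-th entry in $N_{3i+2a}$, and each weight occurs exactly once. Free $\cD$-modules of rank one correspond to shifts of the three columns of $\cD^\natural$.

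Let $s_1,\dots,s_{n+2}$ be the variables of $P$, and put $c_k=\frac13\partial g/\partial s_k$, so that $g=\sum s_kc_k$. The Koszul factorisation of $g$ is
$$
K=P\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_{n+2}),\qquad
d_K=\sum_k(s_k\iota_k+c_k\theta_k),
$$
where $|\theta_k|=-1$ and $\iota_k$ is the contraction dual to $\theta_k$. Let $\cC=\End_P(K)$. This Clifford algebra is generated by the $\theta_k$ and $\iota_k$, and
\begin{equation}\label{eq_koszul}
D\theta_k=s_k,\qquad D\iota_k=c_k.
\end{equation}
The filtration of $\cC$ by the length of monomials is finite, and its graded pieces are free $P$-modules with zero differential. Hence $-\otimes_P\cC$ preserves quasi-isomorphisms.

We now degenerate $\cR$ to its cohomology. Let $Z\subset\cR$ be the subalgebra of cocycles, and put
\begin{equation}\label{eq_S}
\cS=Z\oplus t\cR\oplus t^2\cR\oplus\cdots\subset\cR[t],\qquad\partial=t^{-1}D.
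\end{equation}
This is a form of the d\'ecalage construction of \cite[Section 8]{BO78}. It is a weighted dg algebra over $P[t]$, and $H(\cS)=H(\cR)[t]=R[t]$. Finally, we define
$$
\cD=\cS\otimes_P\cC,\qquad\cB=\cD^\natural,\qquad\cA=\Perf(\cB).
$$
Each weight space of $\cD$ is a free $\C[t]$-module, so its ordinary fibres are also its derived fibres.

\begin{proposition}\label{prop_fibres}\leavevmode
\begin{enumerate}
\item The total cohomology of $\cB$ is a finitely generated $\C[t]$-module.
\item If $\tau\neq0$ and $X_\tau$ is smooth, then $\Perf(\cB_\tau)\simeq\Ku(X_\tau)$. The same holds at the geometric generic point of $\A^1$.
\item We have $\Perf(\cB_0)\simeq\Ku(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $P[t]$-module $\cD$ is finitely generated, and by \eqref{eq_koszul} its cohomology is annihilated by all the $s_k$.

(2) We have $\cS_\tau=(\cR,\tau^{-1}D)$. So $\cD_\tau$ is the endomorphism algebra of $(E,\tau^{-1}d_E)\otimes_PK$, which is a factorisation of $\tau^{-2}\det A+g$. Its differential vanishes modulo $\fm$. By Lemma~\ref{lem_gen}, its twists by $0$, $2$ and $4$ generate $\MF(P,\tau^{-2}\det A+g)\simeq\Ku(X_\tau)$.

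(3) We have $\cS_0=Z\oplus t(\cR/Z)$, and $\partial$ maps the second summand isomorphically onto $D\cR\subset Z$. The projection $\cS_0\to Z/D\cR=R$ is thus a quasi-isomorphism of weighted dg algebras over $P$. It induces a quasi-isomorphism
$$
\cD_0\longrightarrow R\otimes_P\cC .
$$
In the target, the $x_i$ commute with each other and anticommute with the odd elements of $\cC$.

Put $F=R\otimes_PK$ and $d=1\otimes d_K$, with no sign, so that $d$ is $R$-linear and $d^2=G$. Let $\sigma$ be the parity involution of $K$, extended $R$-linearly to $F$. It anticommutes with the odd elements of $\cC$. Consequently,
$$
R\otimes_P\cC\longrightarrow\End_R(F),\qquad r\otimes\phi\longmapsto r\sigma^{|r|}\phi,
$$
is an isomorphism of weighted dg algebras, where the target has the differential $\phi\mapsto d\phi-(-1)^{|\phi|}\phi d$.

We next pass from $F$ to a factorisation of $z^2-G$. Let $\widetilde F=F[z]\otimes\C^2$, with the parity given by the two factors of $\C^2$ alone, and put
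$$
\alpha=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\widetilde d=z\otimes\alpha+d\otimes\beta=\begin{pmatrix}0&z-d\\z+d&0\end{pmatrix}.
$$
Here tensor products of operators carry no signs. Then $\widetilde d^{\,2}=z^2-G$. Since $\alpha\beta=-\beta\alpha$, sending an element $\phi$ of degree $i$ to $\phi\otimes\beta^i$ defines a homomorphism of dg algebras
\begin{equation}\label{eq_knorrer}
\End_R(F)^\natural\longrightarrow
\End\bigl(\widetilde F\oplus\widetilde F(2)\oplus\widetilde F(4)\bigr).
\end{equation}
Let $\pi\colon\widetilde F\to\coker(z-d)=F$ be the projection of the even part. Its kernel is contractible, so composition with $\pi$ gives quasi-isomorphisms
$$
\Hom(\widetilde F,\widetilde F(k))\longrightarrow\Hom(\widetilde F,F(k)).
$$
The term of degree $i$ on the right is $\Hom_R(F,F)_{3i+k}$, and $\phi\mapsto\pi\circ(\phi\otimes\beta^i)$ is $\pm1$ on this space. Hence \eqref{eq_knorrer} is a quasi-isomorphism.

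It remains to see that $\widetilde F$, $\widetilde F(2)$ and $\widetilde F(4)$ generate $\MF(R[z],z^2-G)\simeq\Ku(Y)$. The operator $\sigma\otimes\beta$ is odd, invertible and of weight $0$, and it anticommutes with $\widetilde d$. It gives an isomorphism $\widetilde F(3)\simeq\widetilde F[1]$. Every twist of $\widetilde F$ is therefore a shift of one of these three objects, and Lemma~\ref{lem_gen} applies.
\end{proof}

A proper family with smooth fibres need not be smooth. An example is the derived endomorphism algebra of a family of bundles on $\PP^1$ with special member $\cO(-1)\oplus\cO(1)$ and general member $\cO^{\oplus2}$. We use duality to exclude such behaviour. The graded dual over $\C[t]$ is denoted by $(-)^\vee$.

\begin{lemma}\label{lem_dual}
Both as a left and as a right module, $\cB$ belongs to the thick subcategory generated by $\cB^\vee$.
\end{lemma}

\begin{proof}
It is enough to show that $\cD^\vee$ is quasi-isomorphic, on either side, to a free $\cD$-module of rank one. Indeed, $\cB^\vee$ is then the direct sum of shifts of the three columns (respectively, rows) of $\cB$.

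Let $\Gamma=\bigotimes_k(P\to P[s_k^{-1}])$ be the extended \v Cech complex, with weights shifted so that its differential has weight $3$. The ring $R$ is finite over $P$ and Cohen--Macaulay of dimension $m+3$. Hence the cohomology of $\cS\otimes_P\Gamma$ is a shift of $H^{m+3}_\fm(R)[t]$. The weight spaces of this complex are free over $\C[t]$, and $R$ is a polynomial ring. So the cohomology of
$$
\omega=(\cS\otimes_P\Gamma)^\vee
$$
is free of rank one over $H(\cS)=R[t]$. A cocycle representing a generator gives a quasi-isomorphism from a free $\cS$-module of rank one to $\omega$, on either side.

By \eqref{eq_koszul}, each $\cD[s_k^{-1}]$ is acyclic. Thus $\cD\otimes_P\Gamma\to\cD$ is a quasi-isomorphism, and
$$
\cD^\vee\simeq(\cD\otimes_P\Gamma)^\vee\simeq\omega\otimes_P\Hom_P(\cC,P)\simeq\omega\otimes_P\cC .
$$
The last isomorphism comes from the supertrace pairing on $\cC=\End_P(K)$. Since $-\otimes_P\cC$ preserves quasi-isomorphisms, the result follows.
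\end{proof}

\begin{lemma}\label{lem_criterion}
Let $\cB$ be a dg algebra over $\C[t]$, free in each degree and with finitely generated total cohomology. Assume that
\begin{enumerate}
\item[(a)] $\cB_0$ is smooth and $\HH^0(\cB_0)=\C$;
\item[(b)] the generic fibre is smooth and has non-zero cohomology;
\item[(c)] on either side, $\cB$ belongs to the thick subcategory generated by $\cB^\vee$.
\end{enumerate}
Then $\cB$ is smooth over a Zariski neighbourhood of $0$.
\end{lemma}

\begin{proof}
(1) Let $\cB^e=\cB^{\rm op}\otimes_{\C[t]}\cB$ and $N=\cB\oplus\cB[1]$. We have to show that $N$ is a perfect $\cB^e$-module near $0$. By (b) and the localisation theorem of Thomason and Neeman (\cite{Nee92}), the generic fibre of $N$ extends to a perfect $\cB^e$-module $\Pi$. As $\Pi$ is compact, clearing denominators gives a triangle
$$
\Pi\longrightarrow N\longrightarrow T\longrightarrow\Pi[1]
$$
in which the cohomology of $T$ is finitely generated and torsion. After shrinking the base, it is annihilated by a power of $t$.

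Over the smooth dg algebra $\cB_0^e$, every module with finite-dimensional cohomology is perfect. The cone of $t$ on $T$ is therefore perfect over $\cB_0^e$, hence over $\cB^e$. The same then holds over $\cB^e$ for the cone of $t^j$, for every $j\geq1$. It suffices to show that $t^j\cdot\mathrm{id}_T=0$ in the derived category for some $j$, since $T$ is then a direct summand of that cone. As $T\to T\otimes\C[[t]]$ is a quasi-isomorphism, we may prove this after extending scalars to $\C[[t]]$.

(2) Let $M,M'$ be $\cB^e$-modules with finitely generated total cohomology over $\C[[t]]$. The complex $\RHom(M,M')$ is derived $t$-complete, because $M'$ is. Its reduction modulo $t$ is $\RHom_{\cB_0^e}(M_0,M'_0)$, which has finite-dimensional cohomology because $M_0$ is perfect. So $\RHom(M,M')$ has finitely generated cohomology. In particular, $\End_{\cB^e}(\cB)$ is finitely generated, and its reduction modulo $t$ embeds in $\HH^0(\cB_0)=\C$. By (b), the identity is not torsion. Thus
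\begin{equation}\label{eq_centre}
\End_{\cB^e}(\cB)[t^{-1}]=\C((t)).
\end{equation}

(3) We now invert $t$ in all morphism groups. Since $\Pi$ is perfect, all the groups $\Hom(\Pi,T[i])$ become zero. By (c), $\Pi$ belongs to the thick subcategory generated by $(\cB^e)^\vee\simeq\cB^\vee\otimes\cB^\vee$. As $\RHom(T,(\cB^e)^\vee)=\RHom_{\C[[t]]}(T,\C[[t]])$ has torsion cohomology, the groups $\Hom(T,\Pi[i])$ also become zero.

Hence $N$ becomes isomorphic to $\Pi\oplus T$, and the projector $e$ onto $\Pi$ commutes with the endomorphisms of $N$ of all degrees. In particular, it commutes with the matrix units of $N=\cB\oplus\cB[1]$. By \eqref{eq_centre}, $e$ is a scalar, so $e=0$ or $e=1$. The generic fibre of $\Pi$ is non-zero, so $e=1$. This means that $\mathrm{id}_T$ is annihilated by a power of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_family}]
Lemma~\ref{lem_smooth_pencil} and Proposition~\ref{prop_fibres} show that $\cA$ is proper and has the required fibres near $0$. We apply Lemma~\ref{lem_criterion}. Condition (a) follows from Theorem~\ref{thm_recall} and Lemma~\ref{lem_hh}. Condition (b) can be checked over an algebraic closure of $\C(t)$, where it follows from Proposition~\ref{prop_fibres}(2). Condition (c) is Lemma~\ref{lem_dual}.
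\end{proof}

\section{The Kodaira--Spencer map}\label{sec_ks}

The form $g$ enters the construction only through the coefficients $c_k$ of $d_K$. Letting it vary gives a flat family of dg algebras over the affine space of pairs $(g,t)$. We denote its Kodaira--Spencer map at $(g,0)$ by
$$
\kappa\colon P_6\oplus\C\,\partial/\partial t\longrightarrow\HH^2(\cB_0)=\HH^2(\Ku(Y)).
$$

A class in $\HH^2$ of a dg algebra defines a natural transformation $\mathrm{id}\to[2]$ of its derived category. For the class of a first-order deformation, the value of this transformation in $\Ext^2(N,N)$ vanishes if and only if the module $N$ lifts to the deformation (see \cite{Low08}). We detect $\kappa(\partial/\partial t)$ in this way. Let $\C$ be the $\cS_0$-module given by $\cS_0\to R\to R/(x,y)$.

\begin{lemma}\label{lem_obstructed}
The module $\C$ does not lift to $\cS/t^2\cS$.
\end{lemma}

\begin{proof}
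Put $h_k=-t\,\eta([e_k])\in\cS$, an element of weight $-1$. We have $[u\times v]=vu^T-uv^T$ and $\sum_k[e_k]^2=-2$. With \eqref{eq_product}, this gives
\begin{equation}\label{eq_massey}
\partial h_k=\xi_i\xi_j-\xi_j\xi_i,\qquad\sum_{k=1}^3(\xi_kh_k+h_k\xi_k)=2t,
\end{equation}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

Suppose that $M$ is a lift. The connecting homomorphism of the triangle $\C\to M\to\C$ has weight $3$, so it vanishes. Thus $H(M)\simeq\C[t]/t^2$ is concentrated in weight $0$. Let $\nu$ be a cocycle representing a generator.

The cocycle $\xi_i\nu$ has weight $1$, so $\xi_i\nu=\partial\nu_i$ for some $\nu_i$. By \eqref{eq_massey}, the elements
$$
u_k=\xi_i\nu_j-\xi_j\nu_i+h_k\nu
$$
are closed. They have weight $-1$, so they are exact, and so is $\sum_k\xi_ku_k$. On the other hand,
\begin{align*}
\sum_k\xi_ku_k&=\sum_k(\partial h_k)\nu_k+\sum_k\xi_kh_k\nu\\
&=\partial\Bigl(\sum_kh_k\nu_k\Bigr)+\sum_k(h_k\xi_k+\xi_kh_k)\nu
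=\partial\Bigl(\sum_kh_k\nu_k\Bigr)+2t\nu .
\end{align*}
Hence $t\nu$ is exact, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ks}]
Let $\dot g\in P_6$, with image $\dot G\in R_6$. The identifications in the proof of Proposition~\ref{prop_fibres}(3) are compatible with variations of $g$. Under them, the differential of the target of \eqref{eq_knorrer} varies by the graded commutator with an element $\dot d$ satisfying $D\dot d=-\dot G$. Up to sign, this Hochschild cocycle is cohomologous to multiplication by $\dot G$. Since $P_6\to R_6$ is surjective, we get $\kappa(P_6)=\Jac(G)_6$. By Lemma~\ref{lem_hh}, this is a hyperplane.

Consider the $\cD_0$-module $N=K/\fm K$, with zero differential, on which $\cD_0$ acts through
$$
\cD_0\longrightarrow R\otimes_P\cC\longrightarrow\cC/\fm\cC .
$$
Every class in $\Jac(G)_6$ has value zero on $N$. If $\kappa(\partial/\partial t)$ belonged to $\Jac(G)_6$, then $N$ would lift to $\cD/t^2\cD$, and its restriction to $\cS_0$ would lift to $\cS/t^2\cS$. This restriction is a direct sum of shifts of $\C$, one of which is $\C$ itself. By naturality, the obstruction to lifting $\C$ would vanish. This contradicts Lemma~\ref{lem_obstructed}.
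\end{proof}

\begin{remark}
The identities \eqref{eq_massey} say that the deformation is given by a triple Massey product: the alternating product of $x_1,x_2,x_3$ is a non-zero multiple of $t$. The ring $R$ does not deform. This explains why the direction $\partial/\partial t$ cannot be seen on the equation of $Y$.
\end{remark}

\section{Intermediate Jacobians and planes}\label{sec_jac}

In this section $n=5$, so there is a single variable $y$, and $Y$ is a smooth projective $3$-fold. A general member of $|\cO_Y(1)|$ is a smooth del Pezzo surface of degree $1$. Acting by $\mathrm{SL}_3$, which preserves $\det A$, we may assume that $\{x_1=0\}$ is such a surface. Let $Y^\circ\subset\A^4$ be its complement.

On the chart $a_{11}=1$, we use the coordinates $(x_2,x_3,y,z,u,v)$ defined by
$$
A=xx^T+t\begin{pmatrix}0&0&0\\0&u&z\\0&z&v\end{pmatrix},\qquad x=(1,x_2,x_3)^T .
$$
Then $\det A=t^2(uv-z^2)$. The hypersurface
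$$
\mathcal V=\{uv-z^2+g(A,y)=0\}\subset\A^6\times\A^1
$$
has fibres $V_t=X_t\cap\{a_{11}\neq0\}$ for $t\neq0$, and
\begin{equation}\label{eq_V0}
V_0=\{uv=z^2-G(1,x_2,x_3,y)\}.
\end{equation}
As $Y^\circ$ is smooth, $\mathcal V\to\A^1$ is smooth along $V_0$. Moreover, $\mathcal V$ is an open subset of a projective family that agrees with $(X_t)$ for $t\neq0$. Indeed, it is a chart of the blow-up of the total space of $(X_t)$ along the ideal $(t,I)$.

Below, cohomology has integer coefficients and is taken modulo torsion.

\begin{lemma}\label{lem_V0}
There is a surjective morphism of mixed Hodge structures
$$
\rho\colon H^5_c(V_0)\longrightarrow H^3(Y)(-1)
$$
such that $\rho(a)\cdot\rho(b)=-a\cdot b$ for the intersection forms.
\end{lemma}

\begin{proof}
Let $\widetilde V$ be the blow-up of $\A^5$, with coordinates $(x_2,x_3,y,z,v)$, along $Y^\circ\times\{0\}$. By \eqref{eq_V0}, $V_0$ is the complement in $\widetilde V$ of the strict transform of $\{v=0\}$, which is isomorphic to $\A^4$. Hence
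$$
H^5_c(V_0)\simeq H^5_c(\widetilde V)\simeq H^3_c(Y^\circ)(-1).
$$
The second isomorphism is the blow-up formula. It changes the sign of the intersection form, since the exceptional divisor has degree $-1$ on its fibres. Finally, $H^3_c(Y^\circ)\to H^3(Y)$ preserves intersection numbers. It is surjective because the del Pezzo surface $Y\setminus Y^\circ$ has no cohomology in degree $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_jac}]
(1) Let $H^5_{\lim}$ be $H^5(X_t)$ with its limit mixed Hodge structure at $t=0$. The complex of nearby cycles of the projective family above restricts to the constant sheaf on $V_0$. Extension by zero gives a morphism of mixed Hodge structures (\cite{Sai90})
$$
\spe\colon H^5_c(V_0)\longrightarrow H^5_{\lim},
$$
whose image is invariant under the monodromy. Topologically, $\spe$ transports a compact cycle of $V_0$ to $V_t$ by a trivialisation of $\mathcal V$ near its support. It therefore preserves intersection numbers.

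Both $H^3(Y)$ and $H^5(X_t)$ are unimodular lattices of rank $42$. Choose $42$ elements of $H^5_c(V_0)$ whose images under $\rho$ form a basis. Their images under $\spe$ have a unimodular Gram matrix, so they form a basis of $H^5(X_t)$. Thus $\spe$ is surjective, and the monodromy is trivial. It also follows that the kernels of $\spe$ and $\rho$ both equal the radical of the intersection form on $H^5_c(V_0)$. We obtain an isomorphism of mixed Hodge structures
$$
H^5_{\lim}\simeq H^3(Y)(-1)
$$
that changes the sign of the intersection form. This is the sign by which the polarisations in weights $3$ and $5$ differ.

As the monodromy is trivial, the period map from a small punctured disc lifts to the Siegel space. The latter is a bounded domain, so the lift extends over $0$. Its value there is the limit Hodge filtration, which gives $J(Y)$ with its principal polarisation.

(2) It remains to compute the dimensions of the two loci. We use the description of the differential of the period map by the Jacobian ring (\cite{Gri69}, and \cite{DT87} in the weighted case). For $Y$, the codifferential is the multiplication
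$$
\Sym^2\Jac(G)_4\longrightarrow\Jac(G)_8\simeq\Jac(G)_6^* .
$$
It is surjective because $R^{\rm ev}$ is generated in weight $2$, so it has rank $34$. For a smooth cubic $\{f=0\}$, with our weights, it is $\Sym^2\Jac(f)_4\to\Jac(f)_8$. This map is surjective for the same reason, and it has rank $35$.
\end{proof}

For a general cubic $5$-fold, the intermediate Jacobian is the Albanese variety of the surface of planes $F_2(X)$ (\cite{Col86}). The corresponding surface for $Y$ is its surface of lines, studied in \cite{Tik82}. We end by relating the two.

Let $L(Y)$ be the scheme of triples $(p,q,c)$ of forms in $x_1,x_2$, of degrees $1$, $2$ and $3$, such that
$$
c^2=G(x_1,x_2,p,q).
$$
It parametrises the lines $\{x_3=p,\ y=q,\ z=c\}\subset Y$. Let $F_2^\circ(X_t)\subset F_2(X_t)$ be the open subscheme of planes on which $a_{11},a_{12},a_{22}$ are homogeneous coordinates.

\begin{proposition}\label{prop_planes}
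There is a scheme $\mathcal F\to\A^1$ with fibre $F_2^\circ(X_t)$ over $t\neq0$ and fibre $L(Y)$ over $0$. It is smooth of relative dimension $2$ at every point $(p,q,c)\in L(Y)$ for which the surface $Y\cap\{x_3=p\}$ is smooth. In particular, each of the $240$ lines of such a surface is a limit of planes of the cubics $X_t$.
\end{proposition}

\begin{proof}
(1) Let $A'$ be the upper left $2\times2$ block of $A$, and let $x'=(x_1,x_2)^T$. To a column $\mu$ of two linear forms in $A'$, we attach the binary cubic
$$
c_\mu=\det\bigl(x',\mu(x'x'^T)\bigr).
$$
The map $\mu\mapsto c_\mu$ is surjective, and its kernel consists of the columns $A'p$ with $p\in\C^2$. Fix a complement $M$ of the kernel. For $p\in\C^2$, $\mu\in M$ and linear forms $\lambda,q$ in $A'$, consider the plane
$$
A=\begin{pmatrix}1&0\\p^T&1\end{pmatrix}
\begin{pmatrix}A'&t\mu\\t\mu^T&t^2\lambda\end{pmatrix}
\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad y=q .
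$$
For $t\neq0$, this identifies the space $\A^{12}$ of the $(p,\mu,\lambda,q)$ with the relevant affine chart of the Grassmannian. The plane lies in $X_t$ if and only if
\begin{equation}\label{eq_planes}
\lambda\det A'-\mu^T\adj(A')\mu+g(A,q)=0
\end{equation}
as a cubic form in $A'$. We define $\mathcal F\subset\A^{12}\times\A^1$ by these $10$ equations.

At $t=0$, the last term of \eqref{eq_planes} does not depend on $\lambda$. The equation then determines $\lambda$ and requires the sum of the other two terms to vanish on the conic $A'=x'x'^T$. The latter condition reads
$$
c_\mu^2=G\bigl(x',p^Tx',q(x'x'^T)\bigr).
$$
So the special fibre of $\mathcal F$ is $L(Y)$.

(2) Assume that $Y\cap\{x_3=p\}$ is smooth, and let $G_y$ be the restriction of $\partial G/\partial y$ to the line $(p,q,c)$. Differentiating $c^2=G(x_1,x_2,p,q)$ shows that a common zero of $c$ and $G_y$ would be a singular point of this surface. Hence these two binary forms are coprime.

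A tangent vector to $L(Y)$ with $\dot p=0$ satisfies $2c\dot c=G_y\dot q$. Then $c$ divides $\dot q$, which has smaller degree, so $\dot q=\dot c=0$. The tangent space of $L(Y)$ thus has dimension at most $2$. The $10$ equations \eqref{eq_planes} therefore have independent differentials along $\A^{12}$, which proves the smoothness.
\end{proof}

\begin{remark}
Take $g=y^3+g_0(A)$. Then $X_t$ is the cyclic cubic $5$-fold over the cubic $4$-fold $Z_t=\{\det A+t^2g_0=0\}$. For $Z_t$ general, $F_2(X_t)/\mu_3$ is the surface of osculating planes of $Z_t$ (\cite{Mbo23}). The family $\mathcal F$ is $\mu_3$-equivariant. So these osculating planes specialise to the decompositions of the sextic $g_0(xx^T)$, restricted to a variable line of $\PP^2$, as a square minus a cube.
\end{remark}

\end{document}
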